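\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem*{qestion}{Question}
\numberwithin{equation}{section}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{2^\omega}
\newcommand{\nset}{\omega_+}
\newcommand{\SEQ}{\mathbb{S}}
\newcommand{\Cube}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\hm}{\mathscr H}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\NNs}{\mathcal{N}_\sigma}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\closs}{\overline s}
\newcommand{\whs}{\widehat s}
\newcommand{\eps}{\varepsilon}
\newcommand{\subs}{\subseteq}
\newcommand{\rest}{{\restriction}}
\newcommand{\seq}[1]{\langle#1\rangle}
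\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\diam}{diam}
\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}

\begin{document}
\title{Dominated sets, their compact subsets and Hausdorff measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a $G_\delta$-set of reals that is not microscopic although all of its compact subsets are. This answers a question of Zindulka and Nowakowski. Such a set exists for every proper ideal $\DD(\closs)$ of dominated sets in a Euclidean space. In these spaces we also decide, for all sequences and gauges, both inclusions between $\DD(\closs)$ and the Hausdorff null ideal. In an analytic space that is doubling or ultrametric, a proper ideal $\DD(\closs)$ is never an intersection of Hausdorff null ideals. In a suitable compact space, however, it is a Hausdorff null ideal.
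\end{abstract}

\maketitle

\section{Introduction}

Following Appell~\cite{A} and Appell, D'Aniello and V\"ath~\cite{ADV}, a set of reals is called \emph{microscopic} if, whatever $\eps>0$, it can be covered by intervals $I_1,I_2,\dots$ with $|I_n|<\eps^n$. Building on work of Horbaczewska~\cite{H}, Zindulka and Nowakowski~\cite{ZN} made this notion part of a general theory. Given a sequence $s$ strictly decreasing to zero, a set in a metric space is \emph{$\closs$-dominated} if for every $k$ it has a cover $\seq{E_n}$ with $\diam E_n<s_{kn}$. These sets form a $\sigma$-ideal $\DD(\closs)$, and $s_n=2^{-n}$ gives the microscopic sets.

The main results of~\cite{ZN} compare $\DD(\closs)$ with the ideal $\NN(\hm^\phi)$ of null sets of a Hausdorff measure:
\begin{itemize}
\item $\DD(\closs)\subs\NN(\hm^\phi)$ holds in all metric spaces exactly when $\phi\circ s\in\ell^1$, and the same test works on the line for $2$-doubling gauges \cite[4.1, 4.4]{ZN};
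\item the opposite inclusion holds if $\phi(s_n)$ is comparable to $1/n$ \cite[5.8]{ZN};
\item in $\ell^2$ the two ideals never coincide \cite[4.3]{ZN};
\item for rapidly decreasing $s$, such as $2^{-n}$, the ideal $\DD(\closs)$ on the line is not even an intersection of Hausdorff null ideals \cite[6.11]{ZN}.
\end{itemize}
In a sequel, Zindulka, Nowakowski and Villanueva-Segovia~\cite{ZNV} generalized a construction of Kwela~\cite{K}. Their Kwela sets separate the two ideals in many further spaces. In Euclidean spaces they are constructed for sequences that decrease at least geometrically.

A Borel set of reals of positive Hausdorff measure has a compact subset of positive measure. Whether dominated sets obey a similar ``Inscribing Theorem'' is the problem that~\cite{ZN} puts first, and to our knowledge it has remained open.

\begin{qestion}[{\cite[9.12]{ZN}}]
Must a $G_\delta$-set in a compact space that is not $\closs$-dominated have a compact subset that is not $\closs$-dominated? Is this true at least for microscopic sets?
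\end{qestion}

We answer this question and complete the comparison with Hausdorff measures. Section~\ref{sec:back} fixes notation and translates covers into the language of cylinders in $\Cset$.

In Section~\ref{sec:insc} we show that the answer is negative. The Inscribing Theorem fails in $\Rset^m$ for \emph{every} $s$ for which $\Rset^m\notin\DD(\closs)$, in particular for microscopic sets on the line. For every $s$ it fails in some Cantor cube.

Section~\ref{sec:incl} treats inclusions. We prove that $\NN(\hm^\phi)\subs\DD(\closs)$ holds in all metric spaces if and only if $\inf_n n\phi(s_n)>0$. In $\Rset^m$ we characterize both inclusions with no assumption on the gauge. It turns out that for $s\in\ell^m$ there is a largest Hausdorff null ideal inside $\DD(\closs)$, given by the gauge
\begin{equation}\label{psi}
 \psi_s(t)=\Bigl(\sum_{n\geq1}\min\bigl(1,(s_n/t)^m\bigr)\Bigr)^{-1}.
\end{equation}

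Section~\ref{sec:equal} treats equality. In every analytic space that is doubling or ultrametric, and for every $s$, a proper ideal $\DD(\closs)$ is not an intersection of Hausdorff null ideals. Some hypothesis on the space is necessary: we exhibit a compact space in which $\DD(\closs)$ is proper and equal to $\NN(\hm^\phi)$.

Section~\ref{sec:rem} draws the consequences for additive shifts, corrects one statement of~\cite{ZN} and lists two questions.

\section{Dominated sets and cylinders}\label{sec:back}

We keep the notation of~\cite{ZN}. All metric spaces are separable, $\nset=\omega\setminus\{0\}$, and $\SEQ$ is the set of sequences $\seq{s_n:n\in\nset}$ strictly decreasing to zero. Throughout, $s\in\SEQ$. A sequence of sets $\seq{E_n}$ is \emph{$s$-fine} if $\diam E_n<s_n$ for all $n$. Put $s^{\times k}=\seq{s_{kn}}$ and $s^{+k}=\seq{s_{n+k}}$. A set is \emph{$\closs$-dominated} if it has an $s^{\times k}$-fine cover for every $k\in\nset$, and \emph{$\whs$-dominated} if it has an $s^{+k}$-fine cover for every $k\in\nset$. The respective families satisfy $\DD(\closs)\subs\DD(\whs)$.

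\begin{lem}[{\cite[2.4, 6.2]{ZN}}]\label{basic}
\begin{enum}
\item $\DD(\closs)$ is a $\sigma$-ideal.
\item A finite union of compact $\whs$-dominated sets is $\whs$-dominated.
\end{enum}
\end{lem}
For (ii), one takes open covers, passes to finite subcovers and places these in consecutive blocks of indices.

A \emph{gauge} is a nondecreasing right-continuous function $\phi\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. We write $\phi\preccurlyeq\psi$ if $\limsup_{t\to0}\psi(t)/\phi(t)<\infty$. The $\sigma$-ideals of sets of zero and of $\sigma$-finite Hausdorff measure $\hm^\phi$ are $\NN(\hm^\phi)$ and $\NNs(\hm^\phi)$. See~\cite{R} for Hausdorff measures.

\subsection*{Model spaces}
For a binary word $p$, let $[p]\subs\Cset$ be the cylinder of length $|p|$ determined by $p$. A \emph{model space} is a space $X$ of one of the following two kinds. It comes with a continuous map $T\colon\Cset\to X$ and a number $m$.
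\begin{itemize}
\item $X$ is a \emph{Cantor cube}, that is, $\Cset$ with the distance $r_q$ between points that first differ at the coordinate $q$, where $r_0>r_1>\cdots\to0$. Here $T$ is the identity and $m=1$.
\item $X=\Rset^m$. Here $T$ maps onto $[0,1]^m$ by $T(x)_i=\sum_{t\geq0}2^{-t-1}x(mt+i)$, $i<m$. The sets $T[p]$ with $|p|=q$ are congruent dyadic boxes. Their diameter $r_q$ is comparable to $2^{-q/m}$, and $r_{q-1}\leq2r_q$.
\end{itemize}
In both cases $\diam T[p]=r_{|p|}$, and there is $D\in\nset$ such that
\begin{equation}\label{D}
 \diam E\leq r_{q-1}\implies T^{-1}(E)\text{ is covered by $D$ cylinders of length $q$.}
\end{equation}
Let $\lambda_n=\min\{q:r_q<s_n\}$. This sequence is nondecreasing and unbounded. The image of a cylinder of length $\lambda_n$ has diameter less than $s_n$. Conversely, the preimage of a set of diameter less than $s_n$ is covered by $D$ cylinders of length $\lambda_n$. Since $\Rset^m$ is a countable union of translates of $[0,1]^m$, inclusions between our $\sigma$-ideals can be tested on subsets of $T(\Cset)$.

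\begin{lem}\label{pack}
Let $A\subs\Cset$ be a union of $R$ cylinders of length $q$ and let $l_1\leq\dots\leq l_t$. If $\sum_i\min(1,2^{q-l_i})\geq R$, then $A$ can be covered by cylinders of lengths $l_1,\dots,l_t$.
\end{lem}
\begin{proof}
Place disjoint cylinders of lengths $\max(q,l_i)$ inside $A$, in order, until $A$ is covered. This is possible because the uncovered part is always a union of cylinders of the current length. Comparing measures shows that the supply suffices. Then enlarge the $i$-th cylinder to one of length $l_i$.
\end{proof}

We will also use the following inequality. If $\seq{a_n}$ is a nonincreasing sequence in $[0,1]$ and $I\subs\nset$ is an interval, then
\begin{equation}\label{mult}
 \sum_{n\in I,\ k\mid n}a_n\geq\frac1k\sum_{n\in I}a_n-1.
\end{equation}

If $\sum2^{-\lambda_n}=\infty$, then \eqref{mult} and Lemma~\ref{pack} show that $X\in\DD(\closs)$. If $\sum2^{-\lambda_n}<\infty$, then the image under $T$ of the uniform measure on $\Cset$ vanishes on $\DD(\closs)$. Hence
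\[
 X\notin\DD(\closs)\iff\sum\nolimits_n2^{-\lambda_n}<\infty.
\]
For $X=\Rset^m$ this says that $s\in\ell^m$. When $X\notin\DD(\closs)$ we put
\[
 \kappa_q(n)=\min(1,2^{q-\lambda_n}),\qquad N(q)=\sum\nolimits_n\kappa_q(n).
\]
Monotone and dominated convergence give
\begin{equation}\label{N}
 N(q)\to\infty\quad\text{and}\quad 2^{-q}N(q)\to0.
\end{equation}

\begin{ex}\label{Cs}
Let $\Cube_s$ be the Cantor cube with $r_q=s_{q+1}$. Then $\lambda_n=n$, so $\Cube_s$ is not $\closs$-dominated and $N(q)=q+1$. Like every separable ultrametric space, $\Cube_s$ embeds isometrically into $\ell^2$, see~\cite{TV}.
\end{ex}

\section{Failure of the Inscribing Theorem}\label{sec:insc}

\begin{thm}\label{main}
Let $X$ be a model space that is not $\closs$-dominated. There is a $G_\delta$-set $G\subs T(\Cset)$ such that
\begin{enum}
\item $G$ is not $\whs$-dominated, and hence not $\closs$-dominated,
\item for every $k$, $G$ is a finite union of relatively closed $\widehat{s^{\times k}}$-dominated sets,
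\item every compact subset of $G$ is $\closs$-dominated.
\end{enum}
Given a gauge $\phi$ with $\inf_qN(q)\phi(r_q)=0$, one can also arrange that $\hm^\phi(G)=0$.
\end{thm}

Like Kwela's set~\cite{K}, the set $G$ comes from an infinite scheme of nested sets. In our scheme each generation has at most one member at each scale, which makes it cheap to cover. On the other hand, all nodes of a finite branch have children at one common scale, and a cover has to divide its sets of that scale among them.

\begin{proof}
A \emph{box} is a set $V\subs\Cset$ obtained by prescribing the values on a finite set $J(V)$ of coordinates. Let $\nu_V$ be the uniform probability measure on $V$. Put $L=8D$.

\emph{Construction.} We build a tree of boxes in stages and list the boxes in the order of their creation. Start with the root $\Cset$, of depth $0$, and with $q_0=0$, $n_1=1$.

Before stage $j\geq1$ there are at least $j$ boxes. Each has depth less than $j$ and prescribes only coordinates below $q_{j-1}$. Let $V_0\supset\dots\supset V_l$ be the path from the root to the $j$-th box. Take a large integer $q_j$ and define integers $e_j,u_j,v_j$ by
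\[
 LN(q_j)\leq2^{e_j}<2LN(q_j),\qquad u_j=e_j+q_{j-1},\qquad v_j=u_j+2jm.
\]
We require
\begin{equation}\label{req}
 e_j\geq q_{j-1}+j,\qquad v_j\leq q_j,\qquad jLN(v_j)\leq2^{e_j},\qquad N(q_j)\geq4n_j.
\end{equation}
All large $q_j$ qualify. Indeed, by~\eqref{N} both $e_j$ and $q_j-e_j$ tend to infinity with $q_j$, and $2^{-e_j}N(v_j)\to0$ because $v_j-e_j$ does not depend on $q_j$. By the last condition in~\eqref{req} we can choose $n_{j+1}>n_j$ so that the interval $I_j=[n_j,n_{j+1})$ satisfies
\begin{equation}\label{Ij}
 \sum_{n\in I_j}\kappa_{q_j}(n)\geq\tfrac12N(q_j).
\end{equation}

For each $i\leq l$ let $t_i=e_j+|J(V_i)|$, so that $e_j\leq t_i\leq u_j$. Give $V_i$ a new child $W_i\subs V_i$ by prescribing all coordinates in $[t_i,q_j)$: the value is $1$ on
\[
 [u_j+(2i+1)m,\ u_j+(2i+2)m)
\]
and $0$ on the rest of $[t_i,q_j)$. This completes stage $j$.

The box $W_i$ has exactly $e_j$ free coordinates below $q_j$, and they all lie below $t_i$. So $W_i$ consists of $2^{e_j}$ cylinders of length $q_j$, and
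\begin{enumerate}[(a)]
\item if $|p|\leq t_i$, then $\nu_{W_i}[p]=\nu_{V_i}[p]$,
\item if $|p|\geq t_i$, then $\nu_{W_i}[p]\leq2^{-e_j}\min(1,2^{q_j-|p|})$,
\item if $|p|\geq v_j$, then $[p]$ meets at most one of $W_0,\dots,W_l$.
\end{enumerate}
Note also that each stage creates at most one box of a given depth $d$, and that stages $j<d$ create none. Let
\[
 H=\bigcap_{d\geq1}\bigcup\{V:V\text{ has depth }d\},\qquad G=T(H).
\]
The set $H$ is $G_\delta$. Each $x\in H$ contains the word $0^m1^m$ at infinitely many places. In the Euclidean case this means that no coordinate of $T(x)$ is a dyadic rational. So in both cases $T^{-1}(G)=H$. It follows that $T(\Cset)\setminus G=T(\Cset\setminus H)$ is $\sigma$-compact, and $G$ is $G_\delta$.

(i) Choose $n^*$ with $D\sum_{n>n^*}2^{-\lambda_n}\leq\frac14$ and suppose that $G$ has an $s^{+n^*}$-fine cover. Then $H$ is covered by a list $\cA$ of cylinders that has, for each $n>n^*$, $D$ entries of length $\lambda_n$. Define the \emph{load} of a box by
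\[
 \Lambda(V)=\sum_{[p]\in\cA}\nu_V[p].
\]
All loads are finite, and the root has load at most $\frac14$.

Consider stage $j$. By (a), the positive part $(\Lambda(W_i)-\Lambda(V_i))^+$ is at most the sum of $\nu_{W_i}[p]$ over the entries with $|p|>t_i$. We add these bounds over $i\leq l$. There are at most $DN(v_j)$ entries with $|p|<v_j$, and by (b) each contributes at most $j2^{-e_j}$. By (b) and (c), the remaining entries together contribute at most $2^{-e_j}DN(q_j)$. Hence, by~\eqref{req},
\begin{equation}\label{compete}
 \sum_{i\leq l}\bigl(\Lambda(W_i)-\Lambda(V_i)\bigr)^+\leq\frac DL+\frac DL=\frac14.
\end{equation}

Every box is the $j$-th one for some $j$, so every box has a child. Put
\[
 \delta(V)=\inf\bigl\{(\Lambda(W)-\Lambda(V))^+:W\text{ is a child of }V\bigr\}.
\]
By~\eqref{compete}, $\sum_{i\leq l}\delta(V_i)\leq\frac14$ for \emph{every} path $V_0\supset\dots\supset V_l$ from the root. Now choose an infinite branch $V_0\supset V_1\supset\cdots$ with
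\[
 \Lambda(V_{i+1})\leq\Lambda(V_i)+\delta(V_i)+2^{-i-3}.
\]
Then $\Lambda(V_l)\leq\frac34$ for all $l$. But $\bigcap_lV_l\subs H$ is covered by the open sets in $\cA$. By compactness some $V_l$ is covered by $\cA$, so $\Lambda(V_l)\geq1$. This is a contradiction.

(ii) Fix $k$. Choose $j_0\geq k$ with $2^{j_0}\geq8kL$ and let $q=q_{j_0}+j_0$. No box prescribes any of the $j_0$ coordinates in $[q_{j_0},q)$. Indeed, stages $j\leq j_0$ prescribe coordinates below $q_{j_0}$, and the coordinates newly prescribed at a stage $j>j_0$ are at least $e_j\geq q$.

Let $|p|=q$ and let $W$ be a box created at a stage $j>j_0$. Then $W\cap[p]$ consists of at most $2^{e_j-j_0}\leq N(q_j)/(4k)$ cylinders of length $q_j$. Since $N(q_j)\geq4n_j\geq4k$, \eqref{mult} and \eqref{Ij} give
\[
 \sum_{n\in I_j,\ k\mid n}\kappa_{q_j}(n)\geq\frac{N(q_j)}{2k}-1\geq\frac{N(q_j)}{4k}.
\]
By Lemma~\ref{pack}, $W\cap[p]$ is covered by cylinders of lengths $\lambda_n$, where $n$ runs over the multiples of $k$ in $I_j$.

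For $d>j_0$, the boxes of depth $d$ come from distinct stages $j\geq d$, and the intervals $I_j$ are disjoint. So $H\cap[p]$ is covered by cylinders of lengths $\lambda_n$, where $n$ runs over the multiples of $k$ that are at least $n_d$. As $d$ is arbitrary, $G\cap T[p]=T(H\cap[p])$ is $\widehat{s^{\times k}}$-dominated. These $2^q$ sets are closed in $G$ and cover it.

(iii) Let $K\subs G$ be compact. By (ii) and Lemma~\ref{basic}(ii), applied to $s^{\times k}$, the set $K$ has an $s^{\times k}$-fine cover for every $k$.

Finally, if $\inf_qN(q)\phi(r_q)=0$, add to~\eqref{req} the requirement $jN(q_j)\phi(r_{q_j})\leq2^{-j}$. The boxes of stage $j$ consist of at most $2jLN(q_j)$ cylinders of length $q_j$, and the boxes of stages $j\geq d$ cover $H$ for every $d$. Hence $\hm^\phi(G)=0$.
\end{proof}

\begin{coro}\label{inscribe}
\begin{enum}
\item There is a $G_\delta$-set $G\subs[0,1]$ that is not microscopic and whose compact subsets are all microscopic.
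\item The Inscribing Theorem for $\DD(\closs)$ fails in $\Rset^m$ if and only if $s\in\ell^m$.
\item For every $s\in\SEQ$ it fails in $\Cube_s$, and hence in $\ell^2$.
\end{enum}
\end{coro}

The complexity of $G$ is the lowest possible: by Lemma~\ref{basic}(i), no $F_\sigma$-set in $\Rset^m$ is a counterexample.

\section{Dominated sets versus Hausdorff measure zero: inclusions}\label{sec:incl}

We begin with the inclusion $\NN(\hm^\phi)\subs\DD(\closs)$.

\begin{lem}\label{merge}
Let $X$ be complete and $\phi$ a gauge. Suppose that there is $C$ such that every $U\subs X$ of small enough positive diameter has an $s^{\times a}$-fine cover for some $a\in\nset$ with $1/a\leq C\phi(\diam U)$. Then $\NNs(\hm^\phi)\subs\DD(\closs)$.
\end{lem}
\begin{proof}
We first show that if $\hm^\phi(E)<1/(2Ck)$, then $E$ is $\widehat{s^{\times k}}$-dominated. Fix $b\in\nset$. Using a fine enough cover of $E$, we find sets $U_i$ covering $E$ and $s^{\times a_i}$-fine covers $\seq{E_{i,n}:n\in\nset}$ of $U_i$ such that $\sum_i1/a_i\leq1/(2k)$ and $a_i\geq2kb$ for all $i$. (For a singleton, any $a_i$ will do.)

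For every $t$, at most $t/(2k)$ pairs $(i,n)$ satisfy $a_in\leq t$. List the sets $E_{i,n}$ in nondecreasing order of $a_in$. For the $v$-th set in the list, $a_in\geq\max(2kv,2kb)\geq k(v+b)$. Its diameter is thus less than $s_{k(v+b)}$, as required.

In particular, null sets are $\closs$-dominated. A compact set of finite measure is, for each $k$, a finite union of compact sets of measure less than $1/(2Ck)$, because points are null. By Lemma~\ref{basic}(ii) it is $\closs$-dominated too. By the regularity of $\hm^\phi$ and the completeness of $X$, a set of $\sigma$-finite measure is covered by a null set and countably many compact sets of finite measure.
\end{proof}

\begin{thm}\label{lower}
Let $X$ be a model space that is not $\closs$-dominated and $\phi$ a gauge. The following are equivalent.
\begin{enum}
\item $\inf_qN(q)\phi(r_q)>0$,
\item $\NNs(\hm^\phi)\subs\DD(\closs)$,
\item $\NN(\hm^\phi)\subs\DD(\closs)$.
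\end{enum}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii) We apply Lemma~\ref{merge} to $T(\Cset)$. Let $r_q\leq\diam U<r_{q-1}$, where $q$ is so large that $a=\lfloor N(q)/(D+2)\rfloor\geq1$. By~\eqref{mult}, $\sum_n\kappa_q(an)\geq D+1$. So \eqref{D} and Lemma~\ref{pack} yield an $s^{\times a}$-fine cover of $U$. By (i), there is a constant $C$ with $1/a\leq2(D+2)/N(q)\leq C\phi(\diam U)$.

(ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(i) follows from the last assertion of Theorem~\ref{main}.
\end{proof}

The next theorem answers Questions 9.6 and 9.7 of~\cite{ZN}.

\begin{thm}\label{lowerall}
For a gauge $\phi$ and $s\in\SEQ$ the following are equivalent.
\begin{enum}
\item $\inf_nn\phi(s_n)>0$,
\item $\NNs(\hm^\phi)\subs\DD(\closs)$ in every metric space,
\item $\NN(\hm^\phi)\subs\DD(\closs)$ in $\ell^2$.
\end{enum}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii) Pass to the completion and let $c=\inf_nn\phi(s_n)$. If $s_{a+1}\leq\diam U<s_a$, then $U$ alone is an $s^{\times a}$-fine cover of itself, and $\phi(\diam U)\geq c/(2a)$. So Lemma~\ref{merge} applies.

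(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i) The inclusion holds in $\Cube_s$, where $N(q)\phi(r_q)=(q+1)\phi(s_{q+1})$. Apply Theorem~\ref{lower}.
\end{proof}

For the opposite inclusion we adapt the proof of \cite[4.4]{ZN}, after replacing the gauge by a suitable minorant.

\begin{thm}\label{upper}
Let $X$ be a model space, $\phi$ a gauge and $f(q)=\inf_{l\geq q}2^{l-q}\phi(r_l)$. Then $\DD(\closs)\subs\NN(\hm^\phi)$ if and only if $\sum_nf(\lambda_n)<\infty$.
\end{thm}
\begin{proof}
A cylinder of length $q$ consists of $2^{l-q}$ cylinders of length $l$. So if $E\subs T(\Cset)$ has an $s^{\times k}$-fine cover, then $\hm^\phi_{s_k}(E)\leq D\sum_nf(\lambda_{kn})$. If the series converges, this bound tends to $0$ as $k\to\infty$.

Suppose that the series diverges. We have $f(q+1)\leq f(q)\leq2f(q+1)$, so $f$ is positive, and $f(q)\to0$. The function $h(q)=\lceil\log_2(f(0)/f(q))\rceil$ starts at $0$, grows by steps of $0$ or $1$, and is unbounded. Let
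\[
 Y=\{x\in\Cset:x(q)=0\text{ whenever }h(q+1)=h(q)\}.
\]
Deleting the prescribed coordinates identifies $Y$ with $\Cset$. Nonempty traces on $Y$ of cylinders of length $q$ become the cylinders of length $h(q)$. Since $\sum_n2^{-h(\lambda_{kn})}=\infty$ for every $k$, Lemma~\ref{pack} shows that $T(Y)\in\DD(\closs)$.

The uniform measure on $Y$ gives a cylinder of length $q$ mass at most $2^{-h(q)}\leq\phi(r_q)/f(0)$. By~\eqref{D}, its image under $T$ gives every small set $U$ mass at most $D\phi(\diam U)/f(0)$. Hence $\hm^\phi(T(Y))>0$.
\end{proof}

\begin{coro}\label{euclid}
Let $X=\Rset^m$, let $\phi$ be a gauge, and put $\phi_*(t)=\inf_{0<u\leq t}(t/u)^m\phi(u)$.
\begin{enum}
\item $\DD(\closs)\subs\NN(\hm^\phi)$ if and only if $\phi_*\circ s\in\ell^1$.
\item If $s\in\ell^m$, then $\NN(\hm^\phi)\subs\DD(\closs)$ if and only if $\phi\preccurlyeq\psi_s$, where $\psi_s$ is given by~\eqref{psi}. In that case also $\NNs(\hm^\phi)\subs\DD(\closs)$.
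\end{enum}
\end{coro}
\begin{proof}
Recall that $r_q^m$ is comparable to $2^{-q}$ and $s_n^m$ to $2^{-\lambda_n}$. Thus $f(q)$ is comparable to $\phi_*(r_q)$, and $1/N(q)$ to $\psi_s(r_q)$. Both $\phi_*$ and $\psi_s$ are nondecreasing and grow by a factor of at most $2^m$ when the argument is doubled. Now apply Theorems~\ref{upper} and~\ref{lower}.
\end{proof}

\begin{ex}
For microscopic sets, $\psi_s(t)$ is comparable to $1/\log(1/t)$. For $s_n=1/(n\log^2(n+1))$ on the line, it is comparable to $t\log(1/t)$. Here \cite[5.8]{ZN} only gives the gauge $t\log^2(1/t)$, so the Euclidean criterion really differs from that of Theorem~\ref{lowerall}.
\end{ex}

\section{Dominated sets versus Hausdorff measure zero: equality}\label{sec:equal}

Recall that a metric space is \emph{doubling} if every ball is covered by a bounded number of balls of half the radius. Say that a Borel measure \emph{annihilates} $\DD(\closs)$ if it vanishes on all $\closs$-dominated Borel sets.

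\begin{thm}\label{compact}
Let $X$ be a compact space that is doubling or ultrametric. Suppose that some Borel probability measure on $X$ annihilates $\DD(\closs)$. Then there is a compact set $K\subs X$ that is $\whs$-dominated but not $\closs$-dominated. Moreover, $K$ is null for every finite Borel measure that annihilates $\DD(\closs)$.
\end{thm}

The construction reserves a separate block of indices for each piece of $K$. This device comes from \cite[Lemma 3.10]{CKMW} and \cite[6.7, 6.8]{ZN}, where it is used for rapidly decreasing $s$. A related idea occurs in the study of fire containment on trees~\cite{CC}. What we need in addition is Lemma~\ref{step}, which produces the pieces in an arbitrary space of the above kind and for arbitrary $s$.

\subsection*{Cells}
Let $X$ be as in the theorem. There are $D\in\nset$ and finite Borel partitions $\cP_j$ of $X$, $j\in\omega$, with the following property. Writing $t=s_{2^{j+2}}$, the members of $\cP_j$ have diameter less than $t$, and each set of diameter less than $t$ meets at most $D$ of them. In the ultrametric case take the open balls of radius $t$. In the doubling case take the balls of radius $t/3$ around a maximal $t/3$-separated set and make them disjoint.

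Members of $\cP_j$ are \emph{cells of level $j$}. An \emph{$\eps$-family} is a sequence $\cA=\seq{\cA_j}$ with $\cA_j\subs\cP_j$ and $|\cA_j|\leq\eps2^j$. We need three facts.
\begin{enumerate}[(F1)]
\item A set with an $s^{\times k}$-fine cover, $k\geq4$, is covered by an $8D/k$-family. Indeed, at most $2^{j+3}/k$ indices $n$ satisfy $2^{j+2}\leq kn<2^{j+3}$.
\item The cells of a $2/k$-family, listed by increasing level, form an $s^{\times k}$-fine sequence. Indeed, a cell of level $j$ gets an index $n\leq2^{j+2}/k$.
\item The cells of a $2$-family that uses only levels $j\geq M$ form in the same way an $s^{+2^{M+1}}$-fine sequence, because now $n\leq2^{j+2}-2^{M+1}$.
\end{enumerate}
For a finite Borel measure $\mu$ put
\[
 c_j(\mu)=2^j\max_{P\in\cP_j}\mu(P),\qquad \mu\seq\cA=\sum_j\sum_{P\in\cA_j}\mu(P).
\]
Call $\mu$ \emph{thin} if $\sum_jc_j(\mu)<\infty$. The union of an $s^{+2^{M+2}}$-fine sequence has outer measure at most $4D\sum_{j\geq M}c_j(\mu)$. So thin measures vanish on $\whs$-dominated sets.

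\begin{lem}\label{frost}
If a nonzero finite Borel measure $\mu$ annihilates $\DD(\closs)$, then $\mu\rest Y$ is thin for some Borel set $Y$ with $\mu(Y)>0$.
\end{lem}
\begin{proof}
There is $\eps>0$ such that no $\eps$-family covers almost all of $X$. Otherwise, by (F2), a countable intersection of unions of such families would be an $\closs$-dominated Borel set of full measure.

Let $Y_0=X$. To get $Y_{j+1}$, remove from $Y_j$ the $\lfloor\eps2^j\rfloor$ cells $P\in\cP_j$ with the largest values $\mu(P\cap Y_j)$, or all cells if there are fewer. The set $Y=\bigcap_jY_j$ has positive measure. For every $P\in\cP_j$ we have $\lfloor\eps2^j\rfloor\mu(P\cap Y)\leq\mu(Y_j\setminus Y_{j+1})$, and the right-hand sides are summable.
\end{proof}

The next proof maximizes the integral of a logarithm, a familiar way of proving Lozanovskii's factorization theorem~\cite{Loz}.

\begin{lem}\label{step}
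Let $\mu$ be a thin probability measure and $M_0\in\omega$. There is a thin probability measure $\nu\ll\mu$, carried by the union of a finite $2$-family with levels at least $M_0$, such that
\[
 \nu\seq\cA\leq2\mu\seq\cA+16\sqrt\eps\qquad\text{for every $\eps$-family $\cA$ with $\eps\leq1$.}
\]
\end{lem}
\begin{proof}
Choose $M\geq\max(M_0,8)$ with $\sum_{j\geq M}c_j(\mu)\leq\frac1{16}$. Let $\theta=2^M/|\cP_M|$ and choose $M'\geq M$ with $\sum_{j>M'}c_j(\mu)\leq\theta$.

Consider the compact convex set of all systems of weights $w_{j,P}\geq0$, where $M\leq j\leq M'$ and $P\in\cP_j$, such that $\sum_Pw_{j,P}\leq2^j$ for each $j$. Put $g_w=\sum w_{j,P}\mathbf 1_P$. Let $w^*$ maximize $\int\log(\theta+g_w)\,d\mu$. Put $g=\theta+g_{w^*}$ and $d\rho=d\mu/g$. Differentiating along the segment from $w^*$ to any $w$ gives
\[
 \int g_w\,d\rho\leq\int g_{w^*}\,d\rho\leq1.
\]
Let $w$ put the weight $2^j$ on a $\rho$-heaviest cell of each level $j$. As $\rho\leq\mu/\theta$, we obtain
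\begin{equation}\label{dual}
 \sum_{j=M}^{M'}c_j(\rho)\leq1,\qquad\sum_{j\geq M}c_j(\rho)\leq2.
\end{equation}

Add $\theta$ to each weight $w^*_{M,P}$. The resulting weights $w_{j,P}$ satisfy $g=\sum w_{j,P}\mathbf 1_P$ and $\sum_Pw_{j,P}\leq2^{j+1}$. In particular $\int g\,d\mu\leq\frac18$.

For each $j\in[M,M']$ make $2^{j+1}$ random draws, all independent. Each yields the cell $P\in\cP_j$ with probability $2^{-j-1}w_{j,P}$, and the empty set with the remaining probability. Denote the outcomes by $Z_i$, and let
\[
 F=\bigcup\nolimits_iZ_i,\qquad\sigma=\sum\nolimits_i\rho\rest Z_i.
\]
Then $F$ is the union of a finite $2$-family, and $\EE\sigma=g\rho=\mu$. By~\eqref{dual}, $\rho(Z_i)\leq2^{-M}$. So independence gives, for every finite Borel partition $\cP$ of $X$,
\begin{equation}\label{var}
 \EE\sum_{P\in\cP}\bigl(\sigma(P)-\mu(P)\bigr)^2\leq\sum_i\EE\rho(Z_i)^2\leq2^{-M}.
\end{equation}

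A point $x$ lies in $F$ with probability at least $1-e^{-g(x)}\geq g(x)-\frac12g(x)^2$. Therefore the nonnegative variable $\sigma(X)-\rho(F)$ has mean at most $\frac12\int g\,d\mu\leq\frac1{16}$. Together with~\eqref{var} for $\cP=\{X\}$, this gives $\EE|1-\rho(F)|\leq\frac18$. Also by~\eqref{var}, the variable
\[
 \Delta=\sum_{j<M}2^{j/2}\Bigl(\sum_{P\in\cP_j}\bigl(\sigma(P)-\mu(P)\bigr)^2\Bigr)^{1/2}
\]
has mean at most $\sum_{j<M}2^{(j-M)/2}<3$. By Markov's inequality, some outcome satisfies both $\rho(F)\geq\frac12$ and $\Delta\leq6$. Fix it and let $\nu=(\rho\rest F)/\rho(F)$.

We have $\nu\leq2\sigma$ and $\nu\leq2\rho\leq2\mu/\theta$. So $\nu$ is thin and $\nu\ll\mu$. Let $\cA$ be an $\eps$-family. By the Cauchy--Schwarz inequality, its levels $j<M$ contribute at most $2(\mu\seq\cA+\sqrt\eps\,\Delta)$ to $\nu\seq\cA$. By~\eqref{dual}, its levels $j\geq M$ contribute at most $4\eps$.
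\end{proof}

\begin{lem}\label{reset}
Let $\nu$ be a thin probability measure carried by a Borel set $B$, and let $i\in\omega$. There is a finite family $\cK$ of compact subsets of $B$ of positive measure with the following property. For every $1$-family $\cA$ with $\nu\seq\cA\leq\frac12$, some $C\in\cK$ misses all cells of $\cA$ of level less than $i$, and $(\nu\rest C)\seq\cA\leq\frac18\nu(C)$.
\end{lem}
\begin{proof}
Choose $M\geq i$ with $\sum_{j\geq M}c_j(\nu)\leq\frac1{32}$. Let $\cK$ be a finite family of disjoint compact subsets of $B$, of positive measures adding up to at least $\frac34$, each contained in a single cell of every level $j<M$.

Given $\cA$, consider those $C\in\cK$ that miss its cells of level less than $M$. Their measures add up to at least $\frac14$, while their values $(\nu\rest C)\seq\cA$ add up to at most $\frac1{32}$. One of them is as required.
\end{proof}

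\begin{proof}[Proof of Theorem~\ref{compact}]
We construct finite families $\cK_i$ of compact sets, each set $C$ carrying a thin probability measure $\mu_C$. Let $\cK_0=\{X\}$, with $\mu_X$ obtained by normalizing a measure from Lemma~\ref{frost}.

Given $\cK_i$, treat its members $C$ one at a time. Apply Lemma~\ref{step} to $\mu_C$, with $M_0\geq i$ above all levels of the $2$-families chosen so far. This gives a measure $\nu$ and a finite $2$-family with union $F$. Apply Lemma~\ref{reset} to $\nu$, $B=C\cap F$ and $i$. The resulting sets, with the normalized restrictions of $\nu$, are the children of $C$. All these children form $\cK_{i+1}$. Let $K=\bigcap_i\bigcup\cK_i$.

The $2$-families chosen for the members of $\cK_i$ use disjoint sets of levels. Together they form a $2$-family that has levels at least $i$ and covers $K$. By (F3), $K$ is $\whs$-dominated.

Take $\eps\leq2^{-12}$ with $\eps\sum_jc_j(\mu_X)\leq\frac18$, and let $\cA$ be an $\eps$-family. Then $\mu_X\seq\cA\leq\frac18$. If $C\in\cK_i$ and $\mu_C\seq\cA\leq\frac18$, then the corresponding $\nu$ satisfies $\nu\seq\cA\leq\frac12$. So $C$ has a child $C'$ that misses the cells of $\cA$ of level less than $i$ and satisfies $\mu_{C'}\seq\cA\leq\frac18$. We obtain a decreasing sequence of nonempty compact sets whose intersection lies in $K$ and misses all cells of $\cA$. By (F1), $K$ is not $\closs$-dominated.

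Finally, suppose that a finite measure $\mu$ annihilates $\DD(\closs)$ and $\mu(K)>0$. Lemma~\ref{frost}, applied to $\mu\rest K$, gives a nonzero thin measure on the $\whs$-dominated set $K$. This is impossible.
\end{proof}

We use Howroyd's theorem~\cite{How} in the form quoted in \cite[3.4]{ZN}. If $X$ is analytic and doubling or ultrametric, and $\phi$ is a gauge, then every Borel set $E\subs X$ with $\hm^\phi(E)>0$ contains a compact set of positive finite measure.

\begin{thm}\label{never}
Let $X$ be analytic and doubling or ultrametric, and let $s\in\SEQ$. If $X$ is not $\closs$-dominated, then
\[
 \DD(\closs)\neq\bigcap_{\phi\in\Phi}\NN(\hm^\phi)\quad\text{for every family $\Phi$ of gauges.}
\]
The same conclusion holds in $\ell^2$ for every $s\in\SEQ$.
\end{thm}
\begin{proof}
Suppose that equality holds. Then $\hm^\phi(X)>0$ for some $\phi\in\Phi$. By Howroyd's theorem, some compact subset of $X$ carries a probability measure that annihilates $\DD(\closs)$. Theorem~\ref{compact} gives a compact set $K\notin\DD(\closs)$, so $\hm^\psi(K)>0$ for some $\psi\in\Phi$. By Howroyd's theorem again, $K$ carries a probability measure that annihilates $\DD(\closs)$. This contradicts the last assertion of Theorem~\ref{compact}. The statement about $\ell^2$ follows by restriction to $\Cube_s$.
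\end{proof}

\subsection*{A space in which the ideals coincide}
The following space is modelled on the example of Davies and Rogers~\cite{DR}. We use Lov\'asz's theorem~\cite{Lov}: for $n\geq2k$, the $k$-element subsets of an $n$-element set cannot be covered by fewer than $n-2k+2$ intersecting families.

\begin{thm}\label{exotic}
There are a compact metric space $X$, a sequence $s\in\SEQ$ and a continuous gauge $\phi$ such that $X\notin\DD(\closs)$ and
$\DD(\closs)=\DD(\whs)=\NN(\hm^\phi)$.
\end{thm}
\begin{proof}
Define recursively, for $l\geq1$, numbers $P_l=\prod_{i<l}|V_i|$ and $b_l=8^lP_l$, and let $V_l$ be the family of all $b_l$-element subsets of $\{1,\dots,3b_l\}$. Let $X=\prod_{l\geq1}V_l$. If $x,y\in X$ first differ at $l$, let their distance be $4^{-l}$ when $x_l\cap y_l\neq\emptyset$, and $2\cdot4^{-l}$ otherwise. This is a metric inducing the product topology.

An \emph{$l$-block} is a set obtained by prescribing $x_1,\dots,x_{l-1}$ and requiring $x_l$ to belong to a given intersecting subfamily of $V_l$. An $l$-block has diameter at most $4^{-l}$, and every set of diameter less than $2\cdot4^{-l}$ lies in an $l$-block.

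Split $\nset$ into consecutive intervals $I_l$ with $|I_l|=b_l$. Choose $s\in\SEQ$ with $4^{-l}<s_n<2\cdot4^{-l}$ for $n\in I_l$. Let $\phi$ be a continuous gauge equal to $1/b_l$ on $[\frac124^{-l},4^{-l}]$.

Suppose that we are given $b_l$ many $l$-blocks for each $l$. By Lov\'asz's theorem we can choose each $x_l$ outside the corresponding $b_l$ intersecting families. The point $x$ lies in none of the blocks. So $X$ has no $s$-fine cover.

Let $\hm^\phi(E)=0$ and $k\in\nset$. All nonzero diameters in $X$ are powers of $2$. Hence $E$ has a cover consisting of $n_l$ many $l$-blocks for each $l$, where $\sum_ln_l/b_l<1/k$. The interval $I_l$ contains at least $\lfloor b_l/k\rfloor\geq n_l$ multiples of $k$, so $E$ has an $s^{\times k}$-fine cover. Thus $\NN(\hm^\phi)\subs\DD(\closs)\subs\DD(\whs)$.

Now let $E\in\DD(\whs)$ and $l_0\geq2$. Cover $E$ using at most $b_l$ many $l$-blocks for each $l\geq l_0$. Fix $l$ and pick $2l$ elements of $\{1,\dots,3b_{l-1}\}$ uniformly and independently. A given member of $V_{l-1}$ misses all of them with probability $(2/3)^{2l}<2^{-l}$. So for some choice, all but at most $2^{-l}b_l$ of our $l$-blocks have $x_{l-1}$ containing a chosen element. The members of $V_{l-1}$ containing a fixed element form an intersecting family. Hence those $l$-blocks are covered by $2lP_{l-1}$ many $(l-1)$-blocks.

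Doing this for all $l\geq l_0$, we get a cover of $E$ by sets of diameter at most $4^{1-l_0}$ whose $\phi$-sum is at most $\sum_{l\geq l_0}(2l\,8^{1-l}+2^{-l})$. Letting $l_0\to\infty$ gives $\hm^\phi(E)=0$.
\end{proof}

\section{Remarks and questions}\label{sec:rem}

\subsection*{Additive shifts}
Theorems 6.7 and 6.8 of~\cite{ZN} give parts (i) and (ii) of the next corollary on the line, for rapidly decreasing sequences. No growth condition is needed.

\begin{coro}\label{shift}
Let $X=\Rset^m$ and $s\in\ell^m$, or let $X=\Cube_s$ with $s\in\SEQ$ arbitrary.
\begin{enum}
\item $\DD(\whs)$ is not an ideal.
\item Some compact subset of $X$ is $\whs$-dominated but not $\closs$-dominated.
\end{enum}
\end{coro}
\begin{proof}
(i) Use Theorem~\ref{main}(i) and (ii) with $k=1$.

(ii) Apply Theorem~\ref{compact} to $T(\Cset)$ and the image of the uniform measure.
\end{proof}

This settles Questions 9.8 and 9.9 of~\cite{ZN}. In particular, $\DD(\whs)$ is not an ideal on the line for $s_n=2^{-n}$. Question 9.10 asks whether $\DD(\widehat{\delta s})=\DD(\whs)$ for all $\delta>0$ in doubling spaces. The answer is negative: for $s_n=n^{-2}$ we have $s^{\times k}=k^{-2}s$, so a positive answer would give $\DD(\whs)=\DD(\closs)$ on the line.

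For $s_n=(n+1)^{-p}$ with $p>1$, Corollary~\ref{shift}(ii) contradicts Theorem 6.9 and Example 6.10(v) of~\cite{ZN}. Their proof rests on \cite[Lemma 6.5]{ZN}, which asserts that the pieces of a certain decomposition are compact. They need not be: otherwise, by Lemma~\ref{basic}(ii), the set constructed in \cite[Theorem 6.7]{ZN} would be $\whs$-dominated. None of these statements is used in our proofs.

\subsection*{General compact spaces}
By a theorem of Sion and Sjerve~\cite{SS}, if $\phi$ is continuous, then an analytic set of positive measure $\hm^\phi$ in a compact metric space has a compact subset of positive measure. So the Inscribing Theorem does hold in the space of Theorem~\ref{exotic}. Thus neither Theorem~\ref{main} nor Theorem~\ref{never} extends to all compact spaces.

\begin{question}
Given $s\in\SEQ$, in which compact spaces does the Inscribing Theorem hold for $\DD(\closs)$?
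\end{question}

The sequence in Theorem~\ref{exotic} was tailored to the space.

\begin{question}
Is there a non-microscopic compact space whose microscopic subsets are exactly the null sets of a Hausdorff measure?
\end{question}

\end{document}
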